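\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\op}{\leqslant_{o}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\MM}{\mathfrak{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\begin{abstract}
We prove that the first-order theory of an arbitrary projective plane, and more generally of an arbitrary generalized $n$-gon, is determined by the theory of its graded confined core and by whether it is uniformly confined. The completeness of the theories of open projective planes and of open generalized $n$-gons is the case of an empty core. We deduce a classification of all free completions up to elementary equivalence, and show that free completions and free products preserve elementary equivalence, decidability, stability and NIP. For polygons which are not uniformly confined we also describe the elementary extensions and the definable sets, and prove that superstability always fails.
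\end{abstract}

\title[Projective Planes and Polygons over their Confined Cores]{First-Order Model Theory of Projective Planes and Generalized Polygons over their Confined Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hall \cite{hall} showed that every partial plane $P$ has a free completion $F(P)$, and Tits \cite{tits} extended the construction to generalized $n$-gons (see \cite{funk} for a survey). The basic invariant of $F(P)$ is its family of finite \emph{confined} configurations, all of which lie in $P$. A plane with no such configuration is called \emph{open}.

Hyttinen and Paolini \cite[Theorem 1.1]{HP} proved that the theory of open projective planes is complete; for the $\forall\exists$-theories of free planes see also Kogabaev \cite{kog}. Ammer and Tent \cite{AT} extended the theorem to open generalized $n$-gons, and Paolini and Quadrellaro \cite{PQ} to open Steiner systems, nets, affine planes and Benz planes. All of these results assume openness. They do not cover, for instance, the free completion of the Desargues configuration or the free product of two Fano planes. In this paper we remove the assumption altogether, for projective planes and for all generalized polygons.

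Fix $n \geq 3$. By a \emph{polygon} we mean a thick generalized $n$-gon, viewed as a bipartite graph, so for $n=3$ a non-degenerate projective plane. A finite graph is \emph{confined} if every vertex has valency at least two and there is no path of $n-2$ vertices of valency exactly two. For $n=3$ this says that all valencies are at least three. Given a partial polygon $G$, let $C_k(G)$ be the union of its confined subsets of size at most $k$. This is a definable set. The \emph{core} of $G$ is $C(G) = \bigcup_{k<\omega} C_k(G)$. The \emph{graded core} $\CC(G)$ is the many-sorted structure with sorts $C_k(G)$, with the predicates for points and lines, and with incidence and equality between any two sorts. We call $G$ \emph{uniformly confined} if $G = C_k(G)$ for some $k$.

Our main result is the following.

\begin{theorem}[Main Theorem]\label{main}
Two polygons $M$ and $N$ are elementarily equivalent if and only if $\CC(M) \equiv \CC(N)$ and either both or neither of them are uniformly confined.
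\end{theorem}

When the cores are empty this is the completeness theorem of \cite{HP,AT}. The statement is sharp: the last condition cannot be omitted, the grading cannot be forgotten, and the graded core of every partial polygon occurs (Remark~\ref{sharp} and Example~\ref{grading}). A uniformly confined polygon, such as a Pappian plane, is a sort of its own graded core. So the content of the theorem lies in the class of the remaining polygons, which is elementary. We denote its theory by $T^\infty$.

Theorem~\ref{main} rests on a relative completeness theorem, in which the base is arbitrary (openness over a subset is defined in Definition~\ref{def_conf}).

\begin{theorem}\label{relative}
Let $M$ and $N$ be polygons which are open over proper subsets $P$ and $Q$, respectively. Then every isomorphism $f : P \to Q$ is a partial elementary map from $M$ to $N$, even after adding a predicate for $P$ and $Q$.
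\end{theorem}

A \emph{core formula} is a formula built from atomic formulas by connectives and the bounded quantifiers $\exists y \in C_k$, for $k<\omega$. The next three theorems extend Theorems 1.3, 1.6 and 1.9 of \cite{HP}, in their parts on elementary substructures, quantifier reduction and stability.

\begin{theorem}\label{elem}
Let $M \subseteq N$ be polygons with $M \models T^\infty$. Then $M \preccurlyeq N$ if and only if the following hold:
\begin{enumerate}[(a)]
\item $C_k(M) = M \cap C_k(N)$ for all $k$, and $\CC(M) \preccurlyeq \CC(N)$;
\item $N$ is open over $M \cup C(N)$;
\item no vertex of $M - C(N)$ is incident with a vertex of $C(N) - M$.
\end{enumerate}
In particular, if $N$ is open over $M$, then $M \preccurlyeq N$.
\end{theorem}

\begin{theorem}\label{qe}
Modulo $T^\infty$, every sentence is equivalent to a core sentence, and every formula is equivalent to a Boolean combination of formulas $\exists \bar y\, \psi(\bar x, \bar y)$ with $\psi$ a core formula. A polygon has a decidable theory if and only if its graded core does.
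\end{theorem}

\begin{theorem}\label{stab}
A polygon is stable (resp.\ NIP) if and only if its graded core is. Every superstable polygon is uniformly confined.
\end{theorem}

For free completions we obtain a first-order counterpart of the classical fact that confined partial planes with isomorphic free completions are isomorphic \cite[Theorem 11.11]{piper}.

\begin{corollary}[Main Corollary]\label{cor_free}
Let $P$ and $Q$ be non-degenerate partial polygons.
\begin{enumerate}[(1)]
\item If neither is a polygon, then $F(P) \equiv F(Q)$ if and only if $\CC(P) \equiv \CC(Q)$.
\item If both are finite and neither is a polygon, then $F(P) \equiv F(Q)$ if and only if $C(P) \cong C(Q)$, and the theory of $F(P)$ is decidable and strictly stable.
\item If $P \equiv Q$, then $F(P) \equiv F(Q)$. If $P \preccurlyeq Q$, then the inclusion extends to an elementary embedding of $F(P)$ into $F(Q)$.
\item If $P$ has a decidable theory, is stable, or is NIP, then the same holds for $F(P)$.
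\end{enumerate}
\end{corollary}

The \emph{free product} $M_1 * M_2$ of two polygons is the free completion of their disjoint union (for planes the notion goes back to Kopeikina \cite{kope}). The following is the geometric analogue of Sela's theorems on free products of groups \cite[Theorems 7.1, 7.2 and 8.1]{sela}.

\begin{corollary}\label{cor_prod}
Let $M_1, M_2, N_1, N_2$ and $H$ be polygons.
\begin{enumerate}[(1)]
\item If $M_1 \equiv N_1$ and $M_2 \equiv N_2$, then $M_1 * M_2 \equiv N_1 * N_2$.
\item If $H$ is open, then $M_1 * M_2 \preccurlyeq (M_1 * M_2) * H$.
\item If $M_1$ and $M_2$ both have decidable theories, are both stable, or are both NIP, then the same holds for $M_1 * M_2$.
\end{enumerate}
\end{corollary}

Our closure operator comes from \cite[Section 7]{HP} and \cite{AT}, and a back-and-forth between closed sets is also the plan of the proofs in \cite{HP,AT,PQ}. In those papers generic extensions have to be found over small sets. Here they have to be found over sets containing $P$, about which nothing is known and which may have the same cardinality as the polygon. We produce them by long chains of perspectivities, and this is the main new step. We do not treat the other geometries of \cite{PQ}.

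The paper is organized as follows. Sections~\ref{sec_art} and~\ref{sec_conf} contain the definitions and the properties of confined sets, and Section~\ref{sec_persp} the argument with perspectivities. Theorem~\ref{relative} is proved in Section~\ref{sec_open}, Theorem~\ref{main} in Section~\ref{sec_ax}, Theorems~\ref{elem} and~\ref{qe} in Section~\ref{sec_elem}, Theorem~\ref{stab} in Sections~\ref{sec_unsuper} and~\ref{sec_stab}, and the two corollaries in Section~\ref{sec_free}.

\section{State of the Art}\label{sec_art}

\begin{definition}
A \emph{partial polygon} is a bipartite graph with no cycle of length less than $2n$, in the language with a symmetric incidence relation and predicates for the two \emph{kinds} of vertices, points and lines. It may be empty, infinite or disconnected. Subsets carry the induced structure, and we write $Ab$ for $A \cup \{b\}$. A \emph{polygon} is a non-empty partial polygon of diameter at most $n$ in which every vertex has at least three neighbours. Vertices at distance $n$ are \emph{opposite}. A path is \emph{short} if its length is at most $n-1$.
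\end{definition}

The following is immediate from the bound on the length of cycles.

\begin{fact}\label{girth}
In a partial polygon, every path of length at most $n$ is a geodesic, and a short path is determined by its ends. Hence:
\begin{enumerate}[(1)]
\item if $d(x,y)<n$, then all but at most one of the neighbours of $y$ are at distance $d(x,y)+1$ from $x$;
\item if $x$ and $y$ are opposite, then short paths from $x$ to distinct neighbours of $y$ have distinct second vertices;
\item a subset which is itself a polygon is isometrically embedded, and contains every short path with ends in it.
\end{enumerate}
\end{fact}

\begin{definition}[cf.\ \cite{hall,tits}]\label{def_free}
Two vertices are \emph{linkable} if they are of the same kind and $n$ is odd, or of different kinds and $n$ is even. A partial polygon is \emph{complete} if any two linkable vertices are joined by a short path. If two linkable vertices are not so joined, then adding a new path of length $n-1$ between them gives a partial polygon. The \emph{free completion} $F(P)$ is a complete partial polygon obtained from $P$ by a well-ordered sequence of such steps, taking unions at limits. It is unique over $P$ (Remark~\ref{unique}), so it agrees with the constructions of Hall and Tits. We call $P$ \emph{non-degenerate} if $F(P)$ is a polygon.
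\end{definition}

The next lemma is standard.

\begin{lemma}\label{geom}
\begin{enumerate}[(1)]
\item In a polygon, every vertex has at least two opposites, and any two vertices of the same kind have a common opposite.
\item A complete partial polygon which contains a polygon is a polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from Fact~\ref{girth}(1). Given $x,y$ of the same kind, choose $z$ opposite $x$ with $d(z,y)$ maximal. If $d(z,y) \neq n$, then $d(z,y) \leq n-2$ by parity. Take a neighbour $z_1$ of $z$ farther from $y$. It is at distance less than $n$ from both $x$ and $y$, so it has a neighbour farther from both. This contradicts maximality.

(2) Let $H$ be the polygon. Every vertex is linkable to another vertex in $H$, so it has a neighbour, and thus the diameter is at most $n$. Given $x$, a vertex $z \in H$ at maximal distance from $x$ is opposite $x$, by Fact~\ref{girth}(1). The short paths from $x$ to three neighbours of $z$ give three neighbours of $x$.
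\end{proof}

\begin{fact}[\cite{HP} for $n=3$, \cite{AT} in general]\label{known}
Open polygons exist, and they are all elementarily equivalent.
\end{fact}

We use only the existence statement, and only in Remark~\ref{sharp}. For the standard model theory used below see \cite{TZ}, and \cite[Chapter 2]{simon} for NIP.

\section{Confined Sets}\label{sec_conf}

In this section $G$ is any partial polygon. What we call confined is called closed in \cite{HP,AT}. The results of the section are versions of facts found there and in \cite{sieben}. We prove them because we need them without assuming that $G$ is open.

\begin{definition}\label{def_conf}
Let $A \subseteq G$ and let $X \subseteq G - A$ be finite.
\begin{enumerate}[(1)]
\item A \emph{loose end} of $X$ over $A$ is a vertex of $X$ with at most one neighbour in $A \cup X$. A \emph{clean arc} of $X$ over $A$ is a path of $n-2$ vertices of $X$, each with exactly two neighbours in $A \cup X$.
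\item $X$ is \emph{confined over $A$} if it has neither loose ends nor clean arcs over $A$.
\item $G$ is \emph{open over $A$}, written $A \op G$, if no non-empty set is confined over $A$.
\item $\cl(A)$ is the union of $A$ and of all the sets confined over $A$. Thus $C(G) = \cl(\emptyset)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}[(1)]
\item If $X$ is confined over $A$ and $A \subseteq A'$, then $X - A'$ is confined over $A'$.
\item Whether $X$ is confined over $A$ depends only on the neighbours of $X$ in $A$. If it is, then it is confined over a finite subset of $A$.
\item If $X$ is confined over $A$, and $Y$ is confined over $A \cup X$ or over $A$, then $X \cup Y$ is confined over $A$.
\item $\cl(A)$ is the least set $B \supseteq A$ with $B \op G$.
\item If $A \op B \op G$, then $A \op G$. If $G$ is open over each member of a chain, then it is open over the union.
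\item If $G - A$ is finite, then $A \op G$ if and only if $G$ is obtained from $A$ by successively adding loose ends and clean arcs.
\item If $A \op G$ and $b \notin A$, then $b$ has at most two neighbours in $\cl(Ab)$, and in particular in $A$.
\item Suppose that $A \op A'$, that $B \cap A' = \emptyset$, that $A' \cup B \op G$, and that all neighbours of $B$ in $A'$ lie in $A$. Then $A \cup B \op G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), valencies can only increase. For (2), keep up to three neighbours in $A$ of each vertex of $X$. For (3) we use the following observation.
\begin{enumerate}[$(\star)$]
\item If $X \subseteq X'$ and $X$ has no loose end over $A$, then a clean arc of $X'$ over $A$ which meets $X$ is a clean arc of $X$ over $A$.
\end{enumerate}
Indeed, a vertex of the arc which lies in $X$ already has both its neighbours in $A \cup X$, and this propagates along the arc. The first case of (3) follows, and the second reduces to the first by (1).

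(4) Minimality follows from (1). If $Y$ is confined over $\cl(A)$, then by (1)--(3) it is confined over $A \cup X$ for some $X$ confined over $A$. By (3) we get $Y \subseteq \cl(A)$, so $Y = \emptyset$.

Item (5) follows from (1) and (2). For the forward direction of (6), remove a loose end or clean arc and use induction. For the converse use (5), noting that a non-empty proper subset of a clean arc has a loose end.

(7) Otherwise, by (3), $b$ has three neighbours in $A \cup X$ for some $X$ confined over $Ab$, and then $Xb$ is confined over $A$.

(8) By (1), a set confined over $A \cup B$ lies in $A' - A$. It has no neighbours in $B$, so it is confined over $A$, and hence empty.
\end{proof}

\begin{lemma}\label{arc}
Let $A \op G$ and let $\gamma$ be a short path with ends in $A$ which is not contained in $A$. Then $\gamma$ has length $n-1$, its interior $X$ is disjoint from $A$ and is a clean arc over $A$, and $A \cup \gamma \op G$.
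\end{lemma}

\begin{proof}
The set $\gamma - A$ has no loose end over $A$, so it contains a clean arc. As $|X| \leq n-2$, this arc is all of $X$. Suppose that $Y \neq \emptyset$ is confined over $A \cup X$. Then $X \cup Y$ has no loose end over $A$, so it has a clean arc. This arc meets $X$, so it equals $X$ by $(\star)$. Thus $X$ has no neighbour in $Y$, and $Y$ is confined over $A$, a contradiction.
\end{proof}

The next proof uses the argument with three disjoint copies from \cite{AT}.

\begin{lemma}\label{finite}
Let $A \op G$. For every finite $B \subseteq G$ and $k<\omega$, only finitely many sets of size at most $k$ are confined over $A \cup B$. Hence $\cl(A \cup B) - A$ is countable for every countable $B$.
\end{lemma}

\begin{proof}
Assume $B \cap A = \emptyset$. If there are infinitely many such sets, the $\Delta$-system lemma gives infinitely many of the form $R \cup Y_i$, with $R$ and the $Y_i$ pairwise disjoint and $Y_i \neq \emptyset$. Each $Y_i$ is confined over $A \cup B \cup R$. We may assume that $Y_1, Y_2, Y_3$ have the same set $B_0$ of neighbours in $B \cup R$. Then $Y = Y_1 \cup Y_2 \cup Y_3$ is confined over $A \cup B_0$, and every vertex of $B_0$ has three neighbours in $Y$. So $B_0 \cup Y$ is confined over $A$, a contradiction. The last claim follows by Lemma~\ref{basic}(2).
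\end{proof}

\begin{remark}\label{unique}
If $A \op G$, then $C_k(G) = C_k(A)$ for all $k$, by Lemma~\ref{basic}(1). By Lemma~\ref{basic}(5),(6), $F(P)$ is open over $P$ and over every stage of its construction. In particular $\CC(F(P)) = \CC(P)$.

If $F$ and $F'$ are two free completions of $P$, then Lemma~\ref{arc} lets us embed the stages of $F$ recursively onto sets over which $F'$ is open. The final image is complete and contains $P$, so it contains every path added in the construction of $F'$. Hence $F \cong F'$ over $P$.
\end{remark}

\section{Perspectivities}\label{sec_persp}

\begin{context}\label{ctx_D}
In this section $D$ and $M$ are polygons with $D \op M$ and $D \neq M$.
\end{context}

\begin{notation}\label{step}
By Fact~\ref{girth}(3), a vertex $b \in M - D$ has at most one neighbour in $D$. If it has one, we call it the \emph{foot} of $b$. Let $b$ have foot $a$, and let $a' \in D$ be opposite $a$. There is a short path
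\[ \gamma = (b = x_0, x_1, \dots, x_{n-2}, x_{n-1} = a'). \]
The vertex $b' = x_{n-2}$ is not in $D$, since otherwise the short path $(a, x_0, \dots, x_{n-2})$ would lie in $D$. So $b'$ has foot $a'$. We call the passage from $b$ to $b'$ the \emph{step towards $a'$}, and say that it is \emph{forward} if $x_1 \notin \cl(Db)$.

Finally, $h(b)$ is the least size of a non-empty set confined over $Db$, and $h(b) = \infty$ if there is none.
\end{notation}

\begin{lemma}\label{feet}
Every vertex of $D$ is the foot of some vertex of $M - D$.
\end{lemma}

\begin{proof}
Since $M$ is connected, some vertex of $D$ is a foot. By Notation~\ref{step}, so is every vertex of $D$ opposite a foot. By Lemma~\ref{geom}(1), all vertices of $D$ of one kind are therefore feet. If $n$ is odd, opposite vertices are of different kinds and we are done.

Let $n$ be even and let $a \in D$ be of the other kind. In $D$ choose $w$ opposite $a$, then $z$ opposite both $a$ and $w$, and then a neighbour $a_0$ of $z$. The vertex $a_0$ is the foot of some $b$. The short paths from $a_0$ to $a$ and to $w$ have length $n-1$ and lie in $D$, so $b$ is opposite both $a$ and $w$.

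Let $Y = \cl(Db)$. By Lemma~\ref{basic}(7) and Fact~\ref{girth}(2), $w$ has a neighbour $v \in D$ such that the short path $\gamma = (b, x_1, \dots, x_{n-2}, v)$ has $x_1 \notin Y$. By Lemma~\ref{arc}, the interior of $\gamma$ is a clean arc over $Y$, and $Y' = Y \cup \gamma \op M$. A path in $Y'$ from $x_1$ to $a$ leaves this arc through $b$ or through $v$. Since $d(b,a) = n$ and $d(v,a) = n-1$, such a path is not short. But $d(x_1,a) = n-1$ in $M$. By Lemma~\ref{arc}, the interior of the short path from $x_1$ to $a$ is disjoint from $Y'$. So $a$ has a neighbour outside $D$.
\end{proof}

\begin{lemma}\label{forward}
Let $b \in M - D$ have foot $a$.
\begin{enumerate}[(1)]
\item Some step from $b$ is forward.
\item If the step from $b$ to $b'$ is forward, then $h(b') \geq h(b)+1$.
\item If the step from $b$ to $b'$ is forward, then so is every step from $b'$ towards a vertex other than $a$.
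\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $w \in D$ with $d(a,w) = n-1$. Then $w$ is opposite $b$, and $w$ has two neighbours in $D$ opposite $a$. The short paths from $b$ to these have distinct second vertices, both different from $a$. By Lemma~\ref{basic}(7), at most one of these second vertices is in $\cl(Db)$.

For (2) and (3), let $\gamma$ and $a'$ be as in Notation~\ref{step}, and put $Y = \cl(Db)$ and $Y' = Y \cup \gamma$. By Lemma~\ref{arc}, the vertices $x_1, \dots, x_{n-2}$ lie outside $Y$, their only neighbours in $Y'$ are their neighbours on $\gamma$, and $Y' \op M$. Hence $\cl(Db') \subseteq Y'$.

(2) Let $X \neq \emptyset$ be confined over $Db'$, so that $X \subseteq Y'$. As $X$ is not confined over $D$, it contains a neighbour of $b'$, which must be $x_{n-3}$. As $X$ has no loose end, it contains all of $x_{n-3}, \dots, x_0$. These $n-2$ vertices do not form a clean arc, so $x_0 = b$ has a neighbour in $D \cup Xb'$ besides $a$ and $x_1$. This neighbour lies in $X' = X - \gamma$. By Lemma~\ref{basic}(1), $X'$ is confined over $D \cup \gamma$. Since $X' \subseteq Y - \gamma$, it has no neighbour among $x_1, \dots, x_{n-2}$. So $X'$ is confined over $Db$, and $0<|X'|<|X|$.

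(3) Suppose that the step from $b'$ towards $a''$ is not forward. The short path from $b'$ to $a''$ then has its ends and its second vertex in $Y'$, so it lies in $Y'$ by Lemma~\ref{arc}. It avoids $a'$, because $d(a',a'') = n$. Thus it is $(x_{n-2}, \dots, x_0, a'')$, and $a''$ is the foot $a$ of $b$.
\end{proof}

\begin{proposition}\label{far}
For every $a \in D$ and $k<\omega$ there is $b \in M - D$ with foot $a$ and $h(b)>k$.
\end{proposition}

\begin{proof}
By a \emph{walk} we mean a sequence $(a_i)$ in $D$ whose consecutive terms are opposite. It is \emph{reduced} if $a_{i+1} \neq a_{i-1}$ for all $i$. Let $b_0$ have foot $a_0 = a$, and choose $a_1$ such that the step from $b_0$ towards $a_1$ is forward.

Let $m \geq k+2$. By Lemma~\ref{geom}(1) we can continue to a reduced walk $(a_0, \dots, a_{2m})$, and then return from $a_{2m}$ to $a$ in two further moves. Cancelling backtracks, we get a reduced walk which begins with $a_0, \dots, a_{2m-2}$ and ends at $a$. Starting from $b_0$, take the steps towards the successive terms of this walk. By Lemma~\ref{forward}(3) they are all forward. The last vertex $b$ reached has foot $a$, and $h(b) \geq 2m-1 > k$ by Lemma~\ref{forward}(2).
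\end{proof}

\section{Open Extensions}\label{sec_open}

\begin{context}\label{ctx_sat}
$M$ is a polygon, $P \op M$, $P \neq M$, and the pair $(M,P)$ is $\aleph_1$-saturated. We call $A$ \emph{good} if $P \subseteq A \op M$ and $A - P$ is countable.
\end{context}

By Lemma~\ref{finite}, the union of a good set and a countable set is contained in a good set. Since all valencies are at least three, $M - P$ would be confined over $P$ if it were finite. So it is infinite, and hence uncountable. In particular, good sets are proper subsets of $M$.

\begin{lemma}\label{hull}
Every good set $A$ is contained in a polygon $D$ with $D \op M$ and $D \neq M$.
\end{lemma}

\begin{proof}
Enlarging $A$, we may assume that it contains a countable elementary substructure of $M$. For $X \subseteq M$ let $X^{(0)} = X$, and let $X^{(j+1)}$ be the union of the short paths with ends in $X^{(j)}$. The set $D = \bigcup_j A^{(j)}$ is complete, so it is a polygon by Lemma~\ref{geom}(2).

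We show by induction that $A^{(j)} \op M$ and $A^{(j)} \neq M$. Add the short paths with ends in $A^{(j)}$ one at a time, along a well-ordering. By Lemmas~\ref{arc} and~\ref{basic}(5), $M$ is open over each stage, and each path either is already present or contributes a clean arc attached only to its two ends. Hence $A^{(j+1)} \op M$, and every vertex of $A^{(j+1)} - A^{(j)}$ has exactly two neighbours in $A^{(j+1)}$. So $A^{(j+1)} = M$ would imply $A^{(j)} = M$.

It follows that $D \op M$. Moreover, $D$ is the union of the countable directed family of definable proper subsets $(P \cup E)^{(j)}$, for $j<\omega$ and finite $E \subseteq A - P$. By saturation, $D \neq M$.
\end{proof}

\begin{lemma}\label{approx}
Let $A$ be good, and let $B$ be a partial polygon with $A \op B$ and $B - A$ countable. Suppose that for all finite $B_0 \subseteq B - A$ and $k<\omega$ there is an embedding of $A \cup B_0$ into $M$ over $A$ such that no non-empty set of size at most $k$ is confined over its image. Then $B$ embeds into $M$ over $A$ with good image.
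\end{lemma}

\begin{proof}
Note that $P \op B$. For finite $E \subseteq B - P$ and $k<\omega$, let $E_k$ be the union of the subsets of $B$ of size at most $k$ which are confined over $P \cup E$. It is finite by Lemma~\ref{finite}. Take a variable $x_b$ for each $b \in B - A$, and put $x_b = b$ for $b \in A - P$. Consider the following conditions:
\begin{enumerate}[(i)]
\item $(x_b : b \in B - P)$ satisfies the quantifier-free diagram of $B - P$;
\item $x_b \notin P$, and $x_b$ has the same neighbours in $P$ as $b$ (there are at most two);
\item for all $E$ and $k$, every set of size at most $k$ which is confined over $P \cup \{x_b : b \in E\}$ is contained in $\{x_b : b \in E_k\}$.
\end{enumerate}
They form a set of formulas of the pair $(M,P)$, in countably many variables and parameters.

Given finitely many of these formulas, choose $B_0$ and $k$ covering all the indices which occur, and let $g$ be an embedding as in the hypothesis. It satisfies the instances of (i) and (ii). If $|X| \leq k$ and $X$ is confined over $P \cup g(E)$, then $X \subseteq g(A \cup B_0)$ by Lemma~\ref{basic}(1), and $g^{-1}(X)$ is confined over $P \cup E$ in $B$. So $g$ satisfies the instances of (iii).

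By saturation all the conditions are realized. By (i) and (ii) a realization gives an embedding of $B$ over $A$. By (iii) and Lemma~\ref{basic}(2), $M$ is open over its image.
\end{proof}

\begin{proposition}\label{extension}
Let $A$ be good, and let $B$ be a partial polygon with $A \op B$ and $B - A$ countable. Then $B$ embeds into $M$ over $A$ with good image.
\end{proposition}

\begin{proof}
By Lemma~\ref{approx} we may assume that $B - A$ is finite. By Lemma~\ref{basic}(6) and induction, we may assume that it is a clean arc or a loose end.

\smallskip\noindent\underline{Case 1}. $B - A$ is a clean arc.
\newline It is the interior of a path of length $n-1$ between linkable vertices $x,y \in A$. As $B$ is a partial polygon, $A$ contains no short path from $x$ to $y$. Apply Lemma~\ref{arc} to the short path from $x$ to $y$ in $M$.

\smallskip\noindent\underline{Case 2}. $B - A$ is a vertex with exactly one neighbour $a \in A$.
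\newline Let $D \supseteq A$ be as in Lemma~\ref{hull}. Given $k$, let $b$ be as in Proposition~\ref{far}. Its only neighbour in $D$ is $a$, so $Ab \cong B$ over $A$. Let $X$ be confined over $Ab$, with $|X| \leq k$. Then $X - D$ is confined over $Db$, so it is empty. Thus $X \subseteq D - A$ contains no neighbour of $b$. Hence $X$ is confined over $A$, and so it is empty. Now apply Lemma~\ref{approx}.

\smallskip\noindent\underline{Case 3}. $B - A$ is an isolated vertex.
\newline Choose a non-empty good $A' \supseteq A$ and $y_0 \in A'$. Using Case 2 repeatedly, find a path $(y_0, \dots, y_m)$ such that each $y_i$ with $i>0$ is a new vertex whose only neighbour in $A' \cup \{y_0, \dots, y_{i-1}\}$ is $y_{i-1}$, and $A' \cup \{y_1, \dots, y_m\}$ is good. Here $m \in \{n-1,n\}$ is chosen so that $y_m$ is of the required kind. Every non-empty subset of $\{y_1, \dots, y_{m-1}\}$ has a loose end or a clean arc over $A'y_m$, so $A'y_m \op M$. As $y_m$ has no neighbour in $A'$, Lemma~\ref{basic}(8) gives $Ay_m \op M$.
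\end{proof}

\begin{proof}[Proof of Theorem~\ref{relative}]
Openness over a predicate is expressed by a set of first-order sentences. So, taking ultrapowers of $(M,P)$, $(N,Q)$ and $f$ by a non-principal ultrafilter on $\omega$, we may assume that both pairs are as in Context~\ref{ctx_sat}.

Consider the isomorphisms $g : A \to A'$ between good sets which extend $f$. They preserve the predicate, and $f$ is one of them. Given such a $g$ and $x \in M$, the set $B = \cl(Ax)$ is good and $A \op B$. By Proposition~\ref{extension}, applied in $(N,Q)$, the map $g$ extends to an isomorphism of $B$ onto a good subset of $N$. By symmetry we have a back-and-forth system, and so all its members are elementary.
\end{proof}

\section{Axiomatization}\label{sec_ax}

The theory $T^\infty$ consists of the axioms for polygons and the sentences $\exists x\, (x \notin C_k)$, for $k<\omega$. On tuples from $C(G)$, core formulas are just the formulas of $\CC(G)$. If $G \preccurlyeq G'$, then $C(G) = G \cap C(G')$. In general $C(G)$ is not definable, so we need some care with elementary extensions.

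\begin{definition}
A subset $A$ of a partial polygon $G$ is \emph{anchored} if $A \cup C(G) \op G$ and $A$ contains all the neighbours in $C(G)$ of the vertices of $A - C(G)$.
\end{definition}

\begin{lemma}\label{anchored}
Let $G$ be a partial polygon.
\begin{enumerate}[(1)]
\item Every algebraically closed subset of $G$ is anchored.
\item If $A$ is anchored in $G$ and $G \preccurlyeq G'$, then $A$ is anchored in $G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A = \acl(A)$ and let $\mathfrak{G} \succcurlyeq G$ be a monster model. Its automorphisms preserve $C(\mathfrak{G})$, and $C(\mathfrak{G}) \op \mathfrak{G}$. Suppose that $x \notin C(G)$ belongs to a set $X$ confined over a finite $A_0 \subseteq A$. Then $X - C(\mathfrak{G})$ is confined over $C(\mathfrak{G}) \cup A_0$. By Lemma~\ref{finite}, $x$ has a finite orbit over $A_0$, so $x \in A$. This shows that $\cl(A) = A \cup C(G)$. Further, a vertex outside $C(\mathfrak{G})$ has at most two neighbours in $C(\mathfrak{G})$, so these are algebraic over it.

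(2) By (1), $G$ is anchored in $G'$. So every neighbour in $C(G')$ of a vertex of $G - C(G)$ lies in $C(G)$, and the second condition holds for $A$. A set $X$ confined over $A \cup C(G')$ lies in $G - C(G)$, since $G \cup C(G') \op G'$. All its neighbours in $A \cup C(G')$ then lie in $A \cup C(G)$, so $X = \emptyset$.
\end{proof}

\begin{theorem}\label{criterion}
Let $M,N \models T^\infty$ and let $f : A \to B$ be an isomorphism between anchored subsets of $M$ and $N$. Suppose that $f$ maps $A \cap C(M)$ onto $B \cap C(N)$, and that this restriction $g_0$ of $f$ preserves all core formulas, including sentences. Then $f$ is elementary.
\end{theorem}

\begin{proof}
Build elementary chains $(M_i)_{i<\omega}$ and $(N_i)_{i<\omega}$, with $M_0 = M$ and $N_0 = N$, such that $M_{i+1}$ and $N_{i+1}$ are $(|M_i|+|N_i|)^+$-saturated. Then $\CC(M_{i+1})$ and $\CC(N_{i+1})$ are saturated to the same degree. So we can successively extend $g_i$ to a partial elementary map $g_{i+1}$ between these graded cores, whose domain contains $C(M_i)$ and whose range contains $C(N_i)$. Let $M'$ and $N'$ be the unions of the chains. Then $g = \bigcup_i g_i$ is an isomorphism from $C(M')$ onto $C(N')$.

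By Lemma~\ref{anchored}(2), $A$ and $B$ are anchored in $M'$ and $N'$. Hence $f \cup g$ is an isomorphism from $A \cup C(M') \op M'$ onto $B \cup C(N') \op N'$.

These are proper subsets. Indeed, $M_1 - C(M_1)$ is non-empty by saturation, and it is infinite since otherwise it would be confined over $C(M_1)$. So each $M_1 - C_k(M_1)$ is infinite, and by saturation $M_1$ has a vertex outside $M \cup C(M_1)$. This vertex is outside $A \cup C(M')$. The same argument applies to $N'$. By Theorem~\ref{relative}, $f \cup g$ is elementary, and hence so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are necessary, since the sets $C_k$ are uniformly definable. Conversely, assume that they hold. If $M$ and $N$ are uniformly confined, then $M = C_k(M)$ and $N = C_k(N)$ for some $k$, and so $M \equiv N$. Otherwise apply Theorem~\ref{criterion} with $A = B = \emptyset$.
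\end{proof}

\begin{remark}\label{sharp}
Let $P$ be any non-empty partial polygon and let $H$ be an open polygon. By Lemma~\ref{geom}(2) and Remark~\ref{unique}, $F(P \sqcup H)$ is a model of $T^\infty$ with graded core $\CC(P)$. Also, $H$ is a model with empty core. So the completions of $T^\infty$ correspond bijectively to the complete theories of graded cores of partial polygons. Taking for $P$ the Fano plane shows that the last condition in Theorem~\ref{main} is needed.
\end{remark}

\section{Elementary Substructures and Definable Sets}\label{sec_elem}

\begin{proof}[Proof of Theorem~\ref{elem}]
Conditions (b) and (c) say that $M$ is anchored in $N$. If $M \preccurlyeq N$, then (a) is clear, and (b) and (c) hold by Lemma~\ref{anchored}(1). Conversely, (a) implies that $N \models T^\infty$, and Theorem~\ref{criterion} applies to the identity map of $M$. Finally, if $M \op N$, then $\CC(M) = \CC(N)$ and the three conditions hold.
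\end{proof}

\begin{proof}[Proof of Theorem~\ref{qe}]
The claim on sentences follows from Theorem~\ref{main} by compactness. The theory of $M \models T^\infty$ is axiomatized by the recursive set $T^\infty$ together with the core sentences true in $M$. This gives the claim on decidability for models of $T^\infty$, and it is trivial for uniformly confined polygons.

For the remaining claim, let $M,N \models T^\infty$ be $\aleph_1$-saturated, and let the finite tuples $\bar a$ in $M$ and $\bar b$ in $N$ satisfy the same formulas $\exists \bar y\, \psi(\bar x,\bar y)$ with $\psi$ a core formula. By compactness it suffices to show that they have the same type.

Let $K_k(\bar a)$ be the union of $\bar a - C(M)$ and of the sets of size at most $k$ confined over $C(M) \cup \bar a$. It is finite by Lemma~\ref{finite}, and $K(\bar a) = \bigcup_k K_k(\bar a)$ equals $\cl(\bar a) - C(M)$. Let $A$ consist of $\bar a$, $K(\bar a)$, and the neighbours of $K(\bar a)$ in $C(M)$. Then $A$ is countable and anchored. Define $K_k(\bar b)$ and $B$ likewise in $N$.

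By saturation there is a map $f : A \to N$ with $f(\bar a) = \bar b$ which preserves all core formulas. It is an embedding, and $x \in C(M)$ if and only if $f(x) \in C(N)$. For $x \in K(\bar a)$, it maps the (at most two) neighbours of $x$ in $C(M)$ onto those of $f(x)$ in $C(N)$, because ``all neighbours of $x$ in $C_j$ are among $\bar z$'' is a core formula. Hence $f(K_k(\bar a)) \subseteq K_k(\bar b)$. By symmetry the finite sets $K_k(\bar a)$ and $K_k(\bar b)$ have the same size, so equality holds. Thus $f(A) = B$, and $f$ is elementary by Theorem~\ref{criterion}.
\end{proof}

\section{Non-Superstability}\label{sec_unsuper}

As in \cite[Section 9]{HP}, we build an infinite descending chain of configurations inside the closure of a single vertex. The configurations below work for every $n$.

\begin{construction}\label{chain}
Let $r = n-2$ and $t = 2n+1$, and let $e \in \{1,2\}$ have the parity of $n$. Then $e \leq r$, and $\ell = tr+e$ is even and at least $2n$. Take disjoint cycles $Z_i = (z^i_0, \dots, z^i_{\ell-1})$, for $i<\omega$, and put $w_i = z^i_{tr}$. For $j<t$ attach a new vertex $a^i_j$ to $z^i_{jr}$. Join $w_{i+1}$ to $z^i_0$ by a new path of length $r$.

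The only cycles of the resulting graph $G$ are the $Z_i$, so after a choice of kinds $G$ is a partial polygon. Let $A_0 = \{a^i_j : i<\omega,\ j<t\}$ and $B = G - A_0$.
\end{construction}

\begin{lemma}\label{chain_lemma}
$A_0 \op G$ and $\cl(A_0w_0) = G$.
\end{lemma}

\begin{proof}
Let $B_m$ consist of $Z_0, \dots, Z_m$ and the paths joining them. We build $B_m$ over $A_0$ as follows.
\begin{enumerate}[(1)]
\item Add the loose end $z^m_0$.
\item For $j = 1, \dots, t-1$, add the clean arc $z^m_{(j-1)r+1}, \dots, z^m_{jr}$.
\item Add the remaining $r+e-1$ vertices of $Z_m$, as $e-1$ loose ends followed by a clean arc.
\item If $m>0$, add the $r$ new vertices of the path from $w_m$ to $z^{m-1}_0$. They form a clean arc between $w_m$ and $a^{m-1}_0$. Return to (2) with $m-1$ in place of $m$.
\end{enumerate}
Thus $A_0 \op A_0 \cup B_m$ for all $m$, and so $A_0 \op G$.

In $A_0 \cup B_m$ every vertex of $B_m$ has valency at least two. The vertices $z^i_{jr}$ with $j<t$ and the vertices $w_i$ with $i>0$ have valency at least three. Deleting these and $w_0$ from $B_m$ leaves paths with at most $r-1$ vertices. So $B_m - \{w_0\}$ is confined over $A_0w_0$.
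\end{proof}

\begin{theorem}\label{unsuper}
No model of $T^\infty$ is superstable.
\end{theorem}

\begin{proof}
Let $M \models T^\infty$, let $\lambda$ be infinite, and let $A$ consist of $\lambda$ points and $\lambda$ lines with no incidences. For each kind-preserving injection $\eta : A_0 \to A$, let $G_\eta$ be obtained from $M \sqcup A$ by attaching $B$ to $\eta(A_0)$ as in Construction~\ref{chain}. Let $N_\eta = F(G_\eta)$, a polygon by Lemma~\ref{geom}(2). We have
\[ M \op M \sqcup A \op G_\eta \op N_\eta. \]
By Theorems~\ref{relative} and~\ref{elem}, the $N_\eta$ are models of the theory of $M$ and are elementarily equivalent over $A$.

In $N_\eta$ we have $B \subseteq \cl(Aw_0) \subseteq G_\eta$. Therefore $\eta(A_0)$ is exactly the set of vertices of $A$ which have a neighbour in $\cl(Aw_0)$. This set is determined by $\tp(w_0/A)$, since having such a neighbour is expressed by a disjunction of formulas. So there are $\lambda^{\aleph_0}$ types over $A$. As $\lambda^{\aleph_0}>\lambda$ for arbitrarily large $\lambda$, the theory is not superstable.
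\end{proof}

\section{Stability and NIP}\label{sec_stab}

Let $\MM \models T^\infty$ be a monster model, and put $C = C(\MM)$.

\begin{lemma}\label{local}
Let $A \subseteq \MM$ be small and algebraically closed, and let $b \in \MM$. There are countable sets $B \subseteq \MM - (A \cup C)$ and $E \subseteq A \cup C$ such that:
\begin{enumerate}[(1)]
\item $b \in B \cup E$, and all neighbours of $B$ in $A \cup C$ lie in $E$;
\item $A' \cup E \cup B$ is anchored for every algebraically closed $A'$ with $E - C \subseteq A' \subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{anchored}, $A \cup C \op \MM$. So $B = \cl(Ab) - (A \cup C)$ is countable by Lemma~\ref{finite}. Let $E$ be the set of neighbours of $B$ in $A \cup C$, together with $b$ if $b \in A \cup C$. It is countable by Lemma~\ref{basic}(7). For (2), the set $A'$ is anchored, and so $A' \cup C \cup B \op \MM$ by Lemma~\ref{basic}(8). The condition on neighbours holds for $A'$, which contains $E-C$, and it holds for $B$ by (1).
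\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
The last claim is Theorem~\ref{unsuper}. The graded core of a polygon is interpretable in it, and a uniformly confined polygon is a sort of its graded core. So it remains to transfer stability and NIP from $\CC(\MM)$ to $\MM$.

Suppose that $\CC(\MM)$ is stable. Let $\lambda = 2^{\aleph_0}$ and let $A \preccurlyeq \MM$ have size $\lambda$. For $b \in \MM$ take $B$ and $E$ as in Lemma~\ref{local}, enumerate $B$, $E - C$ and $E \cap C$, and record:
\begin{enumerate}[(i)]
\item the quantifier-free type of these enumerations together with $b$;
\item the sequence $E - C$ itself, which lies in $A$;
\item the type of $E \cap C$ over $C(A)$ in $\CC(\MM)$.
\end{enumerate}
There are at most $\lambda^{\aleph_0} = \lambda$ possible records. Suppose that $b$ and $b'$ have the same record. The identity of $A$ and the matching of the enumerations then define a bijection $A \cup E \cup B \to A \cup E' \cup B'$ sending $b$ to $b'$. It is an isomorphism, because $B$ is attached to $A$ only through $E$, and $A - C$ has no neighbours in $C - A$. By Theorem~\ref{criterion} it is elementary. So there are at most $\lambda$ types of vertices over $A$, and $\MM$ is stable.

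Suppose now that $\CC(\MM)$ is NIP. It suffices to show that $\tp(\bar a_i/b)$ is eventually constant, for every indiscernible sequence $(\bar a_i : i<\omega_1)$ of finite tuples and every vertex $b$. Apply Lemma~\ref{local} to $A = \acl(\bar a_i : i<\omega_1)$ and $b$. Choose $\alpha<\omega_1$ with $E - C \subseteq A_* = \acl(\bar a_i : i<\alpha)$.

The tail $(\bar a_i : i \geq \alpha)$ is indiscernible over $A_*$. By Ramsey's theorem, compactness and an automorphism, we can extend the $\bar a_i$, for $i \geq \alpha$, to enumerations of the countable sets $A_i = \acl(A_*\bar a_i)$ which are still indiscernible over $A_*$. The subtuples $A_i \cap C$ form an indiscernible sequence in $\CC(\MM)$. By NIP, and since $E$ is countable, their type over $E \cap C$ in $\CC(\MM)$ is constant from some $\beta<\omega_1$ on.

For $i,j \geq \beta$, the matching of $A_i$ with $A_j$ and the identity of $E \cup B$ define an isomorphism $A_i \cup E \cup B \to A_j \cup E \cup B$, for the same reasons as above. It is elementary by Theorem~\ref{criterion}. Hence $\tp(\bar a_i/b) = \tp(\bar a_j/b)$.
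\end{proof}

\section{Free Completions and Free Products}\label{sec_free}

\begin{proof}[Proof of Corollary~\ref{cor_free}]
If $P$ is a polygon, then $F(P) = P$ and (3) and (4) are trivial. Otherwise $C(F(P)) \subseteq P \neq F(P)$, so $F(P) \models T^\infty$. Also $\CC(F(P)) = \CC(P)$ by Remark~\ref{unique}, and this structure is interpretable in $P$, uniformly in $P$. Thus (1), (2), (4) and the first half of (3) follow from Theorems~\ref{main}, \ref{qe} and~\ref{stab}. For (2), note that a finite core is itself one of the sorts of the graded core.

Now let $P \preccurlyeq Q$, and let $G$ be the union of $Q$ and $F(P)$, glued along $P$ with no further incidences. Consider a cycle of $G$ contained in neither $Q$ nor $F(P)$. It contains a path with ends in $P$ and non-empty interior in $F(P) - P$, which has length at least $n-1$ by Lemma~\ref{arc}. It also contains a path with ends in $P$ and non-empty interior in $Q - P$. This has length at least $n$, because $P \preccurlyeq Q$ and short paths are unique. By parity, the cycle has length at least $2n$.

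So $G$ is a partial polygon, obtained from $Q$ by the steps which produce $F(P)$ from $P$. We may therefore assume that $G \op F(Q)$. We check the conditions of Theorem~\ref{elem} for $F(P) \subseteq F(Q)$. Condition (a) holds since $P \preccurlyeq Q$. By Lemma~\ref{anchored}, $P$ is anchored in $Q$, and $F(P) - P$ has no neighbour in $Q - P$. This gives (c). It also gives (b), by Lemma~\ref{basic}(8) with $A = P \cup C(Q)$, $A' = Q$ and $B = F(P) - P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_prod}]
A disjoint union of two polygons is non-degenerate by Lemma~\ref{geom}(2), and it is not a polygon. Disjoint unions of two structures preserve elementary equivalence, decidability, stability and NIP. So (1) and (3) follow from Corollary~\ref{cor_free}. For (2), $M = M_1 * M_2$ is a model of $T^\infty$ and $M \op M \sqcup H \op M * H$, so Theorem~\ref{elem} applies.
\end{proof}

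We end by showing that the graded core cannot be replaced in Theorem~\ref{main} by the core as a plain incidence structure.

\begin{example}\label{grading}
Let $n=3$. For each $i \geq 6$ take a finite connected cubic bipartite graph of girth greater than $i$, and join it by a single edge to a copy of the Fano plane. Let $P$ be the disjoint union of these graphs. Then $C(P) = P$, and every copy of the Fano plane in $P$ contains a vertex of valency four.

Let $Q$ be a non-principal ultrapower of $P$ over $\omega$. Some connected component of $Q$ consists of a Fano plane joined by one edge to an infinite tree. No finite confined set meets this tree, so that Fano plane is a connected component of $C(Q)$. Hence the cores of $F(P)$ and $F(Q)$ are not elementarily equivalent, although $F(P) \equiv F(Q)$ by Corollary~\ref{cor_free}(3).
\end{example}

\end{document}
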